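\documentclass[10pt, a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{times}
\usepackage{slashed}

\newcommand{\R}{\mathbb R}
\newcommand{\Zz}{\mathbb Z/2\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sc}{\boldsymbol\nabla}
\newcommand{\dslash}{\slashed{D}}
\newcommand{\ud}{\mathrm d}
\newcommand{\Y}{\mathcal Y}
\newcommand{\T}{\mathcal T}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\M}{\mathcal M}
\newcommand{\Mf}{\mathcal M^{\mathrm{fr}}}
\newcommand{\muf}{\mu^{\mathrm{fr}}}
\newcommand{\Lie}{\mathfrak L}
\newcommand{\h}{\mathfrak h}
\newcommand{\detz}{\det\nolimits_\zeta}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Sym}{Sym}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
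\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\begin{document}
\title{Superconnections and Gravitational Functional Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the functional measure of a local, higher derivative theory of gravity and gauge fields on the moduli space of Riemannian four-manifolds with superconnection. We prove that it is independent of gauge fixing, and that it is finite on every set of bounded geometry and volume, all topologies included. When the anomalies cancel, the determinant of the chiral Dirac operator is integrable over each such set.
\end{abstract}

\maketitle

\section{Introduction}
The purpose of this paper is to construct a measure against which the determinant of the Dirac operator can be integrated, when the variables of integration are a Riemannian four-manifold and a superconnection on it.

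Superconnections are due to Quillen \cite{Q1}. A unitary superconnection on a $\Zz$-graded hermitian bundle is a sum $\Sc=\nabla+\omega$, where $\nabla$ is a unitary connection and $\omega$ is an odd endomorphism-valued form whose Clifford action is self-adjoint. To a physicist $\nabla$ is a gauge field, and the degree zero part of $\omega$ is a Higgs field. On an even dimensional spin manifold these data define a chiral Dirac operator $\dslash(\Sc)$. A family of such operators has a determinant line bundle, with a section, a metric and a connection whose curvature and holonomy are given by index theory. This is the work of Quillen \cite{Q2} and Bismut and Freed \cite{BF1,BF2} for connections, and of Kahle \cite{K} for superconnections.

The family that motivates the subject is parameterised by all metrics and superconnections, modulo isomorphism. The section is then the result of integrating over the fermions, and the curvature and holonomy are the anomalies. When these vanish the section becomes a function, the quantum integrand of Freed and Moore \cite{FM}. It remains to integrate that function against
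\begin{equation}\label{eq:formal}
e^{-\mathcal S(g,\Sc)}\;\frac{\mathcal Dg\;\mathcal D\Sc}{\vol(\text{automorphisms})},
\end{equation}
where $\mathcal S$ is a local action. For metrics on surfaces, measures of this kind are provided by Liouville theory \cite{GRV}. In dimension four we know of no earlier construction, for any local action.\footnote{There are Gaussian measures on the space of metrics \cite{CJKST}, but they depend on a background metric.}

We now describe our action. Fix a compact Lie group $G$, an invariant inner product on its Lie algebra, and a $\Zz$-graded unitary representation $V$. A field consists of a closed, connected, spin four-manifold $X$, a metric $g$, a principal $G$-bundle $P$, and a unitary superconnection $\Sc=\nabla_A+\omega$ on $P\times_GV$. Here $A$ is a connection on $P$, and $\omega$ is a section of a real sub-bundle $\mathcal W$ of the odd endomorphism-valued forms, defined by a fixed $SO(4)\times G$-invariant subspace. Let $\Omega^X$ be the Riemannian curvature and $\Omega^+\in\Sym^2\Lambda^+$ its self-dual block, which comprises the self-dual Weyl curvature and the scalar curvature. Let $F^+$ be the self-dual part of the curvature $F$ of $A$, and let $\Delta=\nabla^*\nabla$. We take
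\begin{equation}\label{eq:action}
\mathcal S=\frac12\int_X\Big(|(1+\Delta)^{k+2}\Omega^+|^2+|(1+\Delta)^kF^+|^2+|(1+\Delta)^k\omega|^2\Big).
\end{equation}
Without the Laplacians, and up to characteristic numbers, the first two terms are Stelle's quadratic gravity \cite{St} and the Yang--Mills action. With them, Eq.~\ref{eq:action} is an action of the super-renormalisable type introduced by Slavnov \cite{Sl} for gauge fields and by Asorey, L\'opez and Shapiro \cite{ALS} for gravity.

Let $\M$ be the set of isomorphism classes of fields, of a Sobolev regularity fixed in Secs.~\ref{sec:prelim} and~\ref{sec:det}. Neither $X$ nor $P$ is held fixed. For an integer $r$ and for $\lambda\ge1$, let $\M(\lambda)$ be the subset on which
\begin{equation}\label{eq:bounded}
\vol X\le\lambda,\qquad\inj X\ge\lambda^{-1},\qquad
|\nabla^i\Omega^X|,\ |\nabla^iF|,\ |\nabla^i\omega|\le\lambda\quad(0\le i\le r).
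\end{equation}

\begin{theorem}\label{th:main}
There are absolute constants $r$ and $k_0$ such that the following holds for $k\ge k_0$. The Faddeev--Popov formula for Eq.~\ref{eq:formal}, renormalised by $\zeta$-functions as in Def.~\ref{def:measure} and Eq.~\ref{eq:full}, gives the same result in every gauge and defines a Borel measure $\mu$ on $\M$. Non-empty open sets have positive measure, and $\mu(\M(\lambda))<\infty$ for every $\lambda$.
\end{theorem}

Call $V$ \emph{anomaly free} if the exponentiated $\eta$-invariants of the Dirac operators coupled to $V^0$ and to $V^1$ agree on every closed Riemannian spin five-manifold with $G$-connection. The fermions of the Standard Model are an example \cite{GM}.

\begin{theorem}\label{th:fermions}
Suppose that $V$ is anomaly free. Then the determinant section defines a continuous complex function $\det\dslash(\Sc)$ on $\M$, canonical up to one phase for each topological type $(X,P)$. Its modulus is the Quillen norm, and it is integrable over every $\M(\lambda)$.
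\end{theorem}

One may multiply $\mu$ by the exponential of any local Lagrangian in the quantities of Eq.~\ref{eq:bounded}. This covers the Einstein--Hilbert and cosmological terms and a Higgs potential. Thus the Standard Model coupled to higher derivative gravity has a non-perturbative functional integral in the continuum, with exact diffeomorphism and gauge invariance.

We should be clear about what is not proved. The length scale in $1+\Delta$ is kept fixed, and higher derivative theories are not expected to be reflection positive. Nor do we claim that $\mu(\M)$ is finite: a local action does not penalise the collapse of a flat torus, so some condition like Eq.~\ref{eq:bounded} is to be expected. Apart from the bound on the volume, that condition is local on $X$.

Section \ref{sec:prelim} sets notation and writes the first two terms of Eq.~\ref{eq:action} as $\frac12\|s\|^2$, where $s$ is a non-linear operator which is elliptic modulo automorphisms. Our plan is to use $s$ as a coordinate, and to pull back white noise along it. This is the idea of the Nicolai map \cite{Nic} and of the Atiyah--Jeffrey formalism \cite{AJ}. Getzler \cite{Get} made it rigorous on Wiener space. The closest earlier work is that of Weitsman \cite{We}, who pulled back white noise along smoothed non-linear elliptic operators, including those of gauge theory. He obtained $\sigma$-finite measures, and left their finiteness in the gauge theory case as a conjecture. A different approach to a volume element on the space of gauge orbits was begun by Singer \cite{Sin} and by Asorey, Mitter and Falceto \cite{AM,AF}.

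Section \ref{sec:change} proves the change of variables formula that we need. A change of gauge moves the noise by a diffeomorphism which depends on the noise. This is not a Cameron--Martin shift, so the theorems of Kuo \cite{Kuo} and Ramer \cite{Ram} do not apply. Nor is it a measure preserving rotation of the kind studied in \cite{UZ}. It is not even differentiable. We compute its Jacobian on the Lie algebra of the group instead, by an argument of Kac--Rice type.

Section \ref{sec:measure} defines the measure in a gauge and proves that different gauges agree. The Jacobian of $s$ is replaced by a Quillen norm, and the point is that this norm changes by exactly the Jacobian found in Sec.~\ref{sec:change}.

Section \ref{sec:finite} constructs enough gauges to cover the moduli space, and proves finiteness. The set $\M(\lambda)$ is far from compact in the topology in which $s$ is a coordinate. We show that the part of it on which the noise has size $R$ contributes at most $\exp(CR\log 2R-R^2/C)$.

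Section \ref{sec:det} adds the field $\omega$ and the determinant line bundle. For chiral gauge theories on a flat lattice, a gauge invariant fermion measure was recently constructed by Craig \cite{Cr}; see also \cite{Wi}. The metric there is not dynamical.

In short, the diffeomorphism group acts with a loss of derivatives, and this is the main obstacle throughout. For large $k$ the fields are much smoother than the noise which determines them, and the loss can be absorbed.

\section{Preliminaries}\label{sec:prelim}
We write $H^l$ for the $L^2$ Sobolev spaces on $X$. If $l\ge3$ and $|j|\le l$, then $H^j$ is a module over $H^l$. The $i$th singular value of the inclusion $H^{l+j}\to H^l$ is $O(i^{-j/4})$. The inclusion is therefore Hilbert--Schmidt for $j\ge3$ and trace class for $j\ge5$. We ignore $\omega$ until Sec.~\ref{sec:det}.

\subsection{Fields and automorphisms}
Following Fischer \cite{Fi}, we remove stabilisers by framing. A \emph{frame} consists of a point $x\in X$, an oriented orthonormal basis of $T_xX$, and a point of $P_x$. For $l\ge11$, let $\Y^l$ be the manifold of triples $y=(g,A,f)$, where $g\in H^{l+5}$, $A\in H^l$, and $f$ is a frame.

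Let $\G^l$ be the group of automorphisms of $P$ which are of class $H^{l+1}$ along the fibres, and which cover an $H^{l+6}$ diffeomorphism preserving the orientation and spin structure. It is a topological group and a Hilbert manifold. It acts freely and continuously on $\Y^l$ by pull-back. The action is not differentiable, but by \cite{Eb,IKT} the map
\begin{equation}\label{eq:loss}
\G^l\times\Y^{l+2}\to\Y^l,\qquad(u,y)\mapsto u^*y
\end{equation}
is $C^2$. We use horizontal lifts to identify the Lie algebra with
\[
\Lie^l=H^{l+6}(TX)\oplus H^{l+1}(\ad P).
\]
The infinitesimal action $\alpha_y$ sends $(v,\chi)$ to $(\mathcal L_vg,\ \imath_vF+\ud_A\chi)$, together with the displacement of the frame. It is injective.

Put $m=2k-4$. Let $\Mf$ be the disjoint union of the spaces $\Y^m/\G^m$ over the countably many types $(X,P)$. A subset is called open, or Borel, if its preimages in the spaces $\Y^m$ are.

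For calculations we choose a smooth \emph{background} $(g_0,A_0)$. The positive square root of $g_0^{-1}g$ identifies the tensors and frames of $g$ isometrically with those of $g_0$. On sections we also multiply by the square root of the ratio of the volume forms, which identifies the $L^2$ spaces. After a choice of local coordinates on the manifold of frames, $\Y^l$ is locally an open subset of a Hilbert space $\T^l$.

\subsection{The self-dual curvature}
Let $E=\Sym^2\Lambda^+\oplus(\Lambda^+\otimes\ad P)$. For $y\in\Y^l$ and $|j|\le l$, the operator $1+\Delta_y:H^{j+1}(E)\to H^{j-1}(E)$ is an isomorphism which depends smoothly on $y$. We put
\[
s_j(y)=(1+\Delta_y)^j\big((1+\Delta_y)^2\Omega^+,\ F^+\big),\qquad s=s_k,\qquad Q_y=(1+\Delta_y)^{5-k}.
\]
All of these are equivariant. For $k$ large the three maps
\begin{equation}\label{eq:smooth}
s:\Y^m\to H^{-5}(E),\qquad s_5:\Y^{11}\to L^2(E),\qquad Q:\Y^{11}\to\mathrm{Hom}(H^{-7},H^{12})
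\end{equation}
are smooth, and $s_5=Qs$ on $\Y^m$. We measure the size of $s$ by the invariant
\[
\rho(y)=\|(1+\Delta_y)^{-3}s(y)\|_{L^2}.
\]

\begin{lemma}\label{lem:elliptic}
The operators $h\mapsto(D\Omega^+h,\ \dv h)$ and $a\mapsto(\ud_A^+a,\ \ud_A^*a)$ have invertible principal symbols.
\end{lemma}
\begin{proof}
The second statement is standard. At a covector $\xi\ne0$, the kernel of the symbol of $\dv$ is $\Sym^2(\xi^\perp)$. The symbol of the linearised curvature sends $h$ to a non-zero multiple of the bilinear form $(\eta,\eta')\mapsto h(\imath_\xi\eta,\imath_\xi\eta')$ on two-forms. Since $\imath_\xi:\Lambda^+\to\xi^\perp$ is an isomorphism, the first symbol is injective. Its source and target both have rank ten.
\end{proof}

\subsection{Determinants}
Our fields have only finitely many derivatives, so we need the following form of Seeley's results \cite{Se}.

\begin{lemma}\label{lem:zeta}
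Let $H$ be a non-negative, self-adjoint, elliptic differential operator of order $2l\ge6$, and $B$ a differential operator of order at most $2l$. There is an integer $j$, depending only on $l$, such that $\log\detz(1+H)$ and the finite part at $t=0$ of $\Tr B(1+H)^{-1-t}$ extend continuously to the limits of such pairs in the $C^j$ topology on coefficients, as long as the limit of $H$ is elliptic.
\end{lemma}
\begin{proof}
For $\tau\ge1$, truncate the parametrix with parameter after finitely many terms, so that $(H+\tau)P_\tau=1-E_\tau$. The terms are built from the inverse of the principal symbol of $H+\tau$ and from finitely many derivatives of the coefficients. By homogeneity, $\Tr P_\tau$ and $\Tr B\partial_\tau P_\tau$ are finite sums of powers of $\tau$, with coefficients that are continuous in $C^j$. Take enough terms, and then $j$ large. The operators $\tau^2E_\tau$, $\tau^2E_\tau B$ and $\tau^2\partial_\tau E_\tau B$ are then bounded and $C^j$-continuous in trace norm, uniformly in $\tau$. For $2/3<\operatorname{Re}t<1$ we have
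\begin{align*}
\Tr(1+H)^{-t}&=\frac{\sin\pi t}{\pi}\int_1^\infty(\tau-1)^{-t}\Tr(H+\tau)^{-1}\,\ud\tau,\\
\Tr B(1+H)^{-1-t}&=-\frac{\sin\pi t}{\pi t}\int_1^\infty(\tau-1)^{-t}\Tr B\partial_\tau(H+\tau)^{-1}\,\ud\tau.
\end{align*}
Insert $(H+\tau)^{-1}=P_\tau+(H+\tau)^{-1}E_\tau$. The first summand gives beta integrals, which continue meromorphically. The second gives integrals that converge near $t=0$. They are continuous in the coefficients by dominated convergence, as $\|(H+\tau)^{-1}\|\le\tau^{-1}$.
\end{proof}
The lemma also covers $\detz(1+\Delta)$, whose cube is $\detz(1+\Delta)^3$.

\begin{definition}\label{def:Det}
Let $\mathcal E$ be the sum of a finite dimensional Euclidean space and finitely many Sobolev spaces of orders $l_i\ge3$. Let $H$ be zero on the first summand, and a non-negative elliptic differential operator $H_i$ of order $2l_i$ on the others. Give $\mathcal E$ the inner product $\langle x,(1+H)x\rangle_{L^2}$. If $T$ is an isomorphism of $\mathcal E$ onto a Hilbert space and $T^*T-1$ is trace class, we set
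\[
|\Det T|^2=\det(T^*T)\prod_i\detz(1+H_i).
\]
\end{definition}
Suppose that $\|Lx\|^2=\langle x,Hx\rangle_{L^2}$. Then $L^*L-1$ is trace class, so the definition applies to every invertible trace class perturbation of $L$. For an invertible elliptic operator $L$ itself it gives the Quillen norm. If $K$ is trace class and $1+K$ is invertible, then
\begin{equation}\label{eq:mult}
|\Det((1+K)T)|=|\det(1+K)|\,|\Det T|,
\end{equation}
and likewise for $T(1+K)$.

\section{A change of variables formula}\label{sec:change}
Fix a background. Let $\gamma$ be white noise, that is, the standard Gaussian measure of $L^2(E)$. It is carried by $H^{-3}(E)$; see \cite{Bo} for this and the other facts about Gaussian measures used below. For an integer $e\ge0$ put
\[
\N=H^{-5}(E)\times\R^e,\qquad\N_1=H^{-3}(E)\times\R^e,\qquad\nu=\gamma\times\text{Lebesgue measure}.
\]

Let $v\in H^7(TX)$ be small, and let $\chi\in H^7(\mathfrak{so}(E))$. Define $O_{v,\chi}$ by pulling a section back along the diffeomorphism $\exp v$ using parallel transport, multiplying by the square root of the Jacobian, and applying $e^\chi$. This operator is orthogonal on $L^2$. It and its inverse are strongly continuous in $(v,\chi)$ on $H^j$ for $|j|\le5$. By Taylor's formula, $O_{v,\chi}:H^5\to H^3$ is $C^1$ in operator norm. By duality, so is $O_{v,\chi}^{-1}:H^{-3}\to H^{-5}$.

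Let
\[
\h=H^7(TX)\oplus H^7(\mathfrak{so}(E))\oplus H^5(E)\oplus\R^e,
\]
and let $\h'\subset\h$ be the space with five more derivatives. The inclusion is trace class. For $\theta=(v,\chi,\psi,t)\in\h$ with $v$ small, and $\xi=(\xi_1,\xi_2)\in\N$, define
\[
T_\theta\xi=\big(O_{v,\chi}(\xi_1+\psi),\ \xi_2+t\big),\qquad
c(\theta,\xi)=\exp\big(-\langle\xi_1,\psi\rangle-\tfrac12\|\psi\|_{L^2}^2\big).
\]
Orthogonal maps preserve $\gamma$, so the Cameron--Martin theorem gives
\begin{equation}\label{eq:CM}
\int f(\eta)\,\ud\nu(\eta)=\int f(T_\theta\xi)\,c(\theta,\xi)\,\ud\nu(\xi).
\end{equation}
For $\xi\in\N_1$, the operator
\[
Y(\theta,\xi)=-\partial_\theta\big(T_\theta^{-1}\eta\big)\big|_{\eta=T_\theta\xi}:\h\to\N
\]
is bounded, and continuous in $(\theta,\xi)\in\h\times\N_1$. We now let $\theta$ depend on $\xi$. An inequality will be enough.

\begin{proposition}\label{prop:change}
Let $U\subset\N$ be open, and let $h:U\to\h'$ be a $C^1$ map whose first component is small. Put
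\[
T\xi=T_{h(\xi)}\xi,\qquad J(\xi)=\det\nolimits_\h\big(1+Dh(\xi)\,Y(h(\xi),\xi)\big).
\]
If $B\subset U\cap\N_1$ is a Borel set on which $J\ne0$, then
\[
\nu(TB)\le\int_Bc(h(\xi),\xi)\,|J(\xi)|\,\ud\nu(\xi).
\]
\end{proposition}
\begin{proof}
Let $f\ge0$ be a bounded continuous function on $\N_1$. Assume that its support is bounded in $\N_1$, and lies in a closed ball of $\N$ inside $U$ on which $h$ and $Dh$ are bounded. Let $q_n$ be the orthogonal projections onto an increasing sequence of finite dimensional subspaces $\h_n\subset\h$ with dense union. Let $\delta_n$ be a probability density on $\h_n$, supported in the ball of radius $1/n$. For $\eta\in\N_1$ and $\theta\in\h_n$ put
\[
b_\eta(\theta)=\theta-q_nh(T_\theta^{-1}\eta),
\]
and consider
\[
I_n=\int\ud\nu(\eta)\int_{\h_n}\ud\theta\;\delta_n(b_\eta(\theta))\,|\det Db_\eta(\theta)|\,f(T_\theta^{-1}\eta).
\]
We evaluate this in two ways.

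First integrate over $\eta$ with $\theta$ fixed. By Eq.~\ref{eq:CM},
\[
I_n=\int\ud\nu(\xi)\,f(\xi)\int_{\h_n}\ud\theta\;\delta_n\big(\theta-q_nh(\xi)\big)\,c(\theta,\xi)\,
\big|\det\big(1+q_nDh(\xi)Y(\theta,\xi)q_n\big)\big|.
\]
The operators $Dh\,Y$ factor through $\h'$. Hence those in the determinant are bounded in trace norm, and converge in trace norm to $Dh(\xi)Y(h(\xi),\xi)$. Dominated convergence gives $I_n\to\int f\,c\,|J|\,\ud\nu$.

Next integrate over $\theta$ with $\eta$ fixed. The area formula gives
\[
I_n=\int\ud\nu(\eta)\int_{\h_n}\ud x\;\delta_n(x)\sum_{b_\eta(\theta)=x}f(T_\theta^{-1}\eta).
\]
Suppose that $\eta=T\xi$ and $J(\xi)\ne0$. Then $h(\xi)$ is a non-degenerate zero of the map $\theta\mapsto\theta-h(T_\theta^{-1}\eta)$ of $\h$. The norm of $1-q_n:\h'\to\h$ tends to zero. So the maps $\theta\mapsto\theta-q_nh(T_\theta^{-1}\eta)-x$ converge to this one in $C^1$ near $h(\xi)$, uniformly for $|x|\le1/n$. They therefore have zeros converging to $h(\xi)$, and these zeros necessarily lie in $\h_n$. The lower limit of the inner integral is thus at least $f(\xi)$. Fatou's lemma now yields
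\[
\int\sup\{f(\xi):T\xi=\eta,\ J(\xi)\ne0\}\,\ud\nu(\eta)\le\int f\,c\,|J|\,\ud\nu.
\]
Letting $f$ increase to the indicator function of a small open set proves the proposition for small open subsets of $\{J\neq0\}\subset\N_1$. Outer regularity and countable subadditivity give the general case.
\end{proof}

\section{The functional measure}\label{sec:measure}
\subsection{The finite-dimensional case}
Let a Lie group act freely and isometrically on a Riemannian manifold $\Y$, with infinitesimal action $\alpha$. Give its Lie algebra an inner product depending equivariantly on $y\in\Y$. The volume of $\Y$ divided by that of the group is a density on the quotient. On a transversal $\imath:S\to\Y$ it equals $|\det(D\imath\oplus\alpha)|$.

Let $s$ be an equivariant map to a Euclidean space. It need not be a coordinate system on $S$, so we modify it to one of the form $\Psi=(s+\phi,p)$. Extend $D\Psi$ by zero on the image of $\alpha$. Let $\kappa$ be any linear map from $T_y\Y$ to a Euclidean space for which $\kappa\alpha$ is invertible. The matrix $(D\Psi\oplus\kappa)(D\imath\oplus\alpha)$ is triangular. Hence, up to a power of $2\pi$, the quotient density multiplied by $e^{-|s|^2/2}$ is
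\begin{equation}\label{eq:FP}
e^{\langle s,\phi\rangle+\frac12|\phi|^2}\,\frac{|\det\kappa\alpha|}{|\det(D\Psi\oplus\kappa)|}\;\Psi^*\nu.
\end{equation}
Here $\nu$ is Gaussian in the first variable and Lebesgue in the second. This is the Faddeev--Popov formula, written in the coordinates $\Psi$. Every factor has a meaning in infinite dimensions.

\subsection{Charts}
It is convenient to adjoin to $\Y^l$ and $\T^l$ a factor $\R^d$ on which the group acts trivially. We denote its coordinate by $w$, and otherwise keep the same notation.

\begin{definition}\label{def:chart}
Fix a background and coordinates on the frames. Let $\Theta:\T^{11}\to\Lie^{11}$ be bounded and linear. A \emph{slice} is an open subset $S$ of a level set of $\Theta$ in $\Y^m$, such that $\Theta\alpha_y$ is invertible on $\Lie^{11}$ for $y\in S$, and no two points of $S$ are isomorphic.

A \emph{chart} is a diffeomorphism $\Psi=(s+\phi,p)$ of a slice onto an open subset of $\N$, with two properties. First, $(\phi,p)$ is the restriction of a smooth map from an open subset of $\Y^{11}$ to $H^{12}(E)\times\R^e$. Second, for $y\in S$ the operator
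\begin{equation}\label{eq:beta}
\beta_yx=\big(Ds_5\,x-(DQ\,x)s+Q\,D\phi\,x,\ \ Dp\,x\big)
\end{equation}
is an isomorphism from $\ker\Theta\subset\T^{11}$ onto $L^2(E)\oplus\R^e$.
\end{definition}
By a gauge we mean a chart. Let $Q$ act as the identity on $\R^e$. Since $s_5=Qs$, we have
\begin{equation}\label{eq:betaPsi}
\beta=Q\,D\Psi\qquad\text{on }T_yS=\ker\Theta\cap\T^m.
\end{equation}
We extend $\beta$ by zero on the image of $\alpha$. That is, we compose it with $1-\alpha\pi$, where $\pi=(\Theta\alpha)^{-1}\Theta$.

We next identify the elliptic operators to which Def.~\ref{def:Det} will be applied. Let
\[
\kappa_y(h,a)=(\dv h,\ \ud_A^*a)\in H^{15}\oplus H^{10},
\]
where $H^j$ carries the norm $\langle\cdot,(1+\Delta_y)^j\cdot\rangle^{1/2}$. Define
\begin{align*}
L_y(h,a)&=\Big(D_g\big((1+\Delta)^7\Omega^+\big)h,\ \ D_A\big((1+\Delta)^5F^+\big)a,\ \ \kappa_y(h,a)\Big),\\
L'_y(v,\chi)&=(\dv\mathcal L_vg,\ \Delta\chi)\in H^{15}\oplus H^{10}.
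\end{align*}
Here $D_g$ is computed with $g$ itself as background, and both $\kappa_y$ and $L_y$ vanish on the finite dimensional summand of $\T^{11}$. By Lemma~\ref{lem:elliptic}, the forms $\|L_yx\|^2$ and $\|L'_yx\|^2$ belong to direct sums of natural elliptic differential operators. Their orders are $32,22$ and $34,24$ respectively, and do not depend on $k$.

We fix an absolute constant $l_0\ge23$, so large that Lemma~\ref{lem:zeta} gives continuity on $\Y^{l_0}$ for these operators, for the Laplacians, and for the Dirac operators of Sec.~\ref{sec:det}. We put $r=l_0+10$, and choose $k_0$ so that $m\ge r+10$.

Let $\kappa$ be a finite rank perturbation of $\kappa_y$ for which $\kappa\alpha$ is invertible. One exists because $\kappa_y\alpha$ has index zero and $\alpha$ is injective.

\begin{lemma}\label{lem:traceclass}
The operators $(\beta\oplus\kappa)-L$ and $\kappa\alpha-L'$ are trace class.
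\end{lemma}
\begin{proof}
The first component of the extended $\beta$ is
\begin{equation}\label{eq:split}
Ds_5-Ds_5\,\alpha\pi+\big(Q\,D\phi-(DQ\,\cdot)s\big)(1-\alpha\pi).
\end{equation}
The last term maps boundedly into $H^{12}$, by Eq.~\ref{eq:smooth}. By equivariance $Ds_5\,\alpha$ is a Lie derivative of $s_5$, so the middle term maps into $H^{11}$. The operator $Ds_5$ differs from the corresponding part of $L$ by two terms. One comes from the change of background; it is algebraic in $h$ and $s_5$, and maps into $H^{12}$. The other is $D_g((1+\Delta)^5F^+)$, which has order ten and maps $H^{16}$ into $H^6$. All of these are trace class as maps to $L^2$, and what remains has finite rank. Modulo finite rank, $\kappa\alpha-L'$ is $v\mapsto\ud_A^*\imath_vF$, which factors through $H^{16}\subset H^{10}$.
\end{proof}
In particular $e-d$ is determined by the index of $L$. In view of Eqs.~\ref{eq:FP} and~\ref{eq:betaPsi} we make the following definition.

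\begin{definition}\label{def:measure}
The \emph{weight} of a chart is the positive continuous function
\[
\varpi=\frac{e^{\langle s,\phi\rangle+\frac12\|\phi\|^2_{L^2}}}{\detz(1+\Delta_y)^{k-5}}\cdot\frac{|\Det\kappa\alpha|}{|\Det(\beta\oplus\kappa)|}.
\]
A Borel measure $\muf$ on $\Mf$ is a \emph{functional measure} if, in every chart, $\muf\times\ud w=\varpi\,\Psi^*\nu$.\footnote{The tangent space to the frames has its natural Euclidean structure. The choice of a complement to it in $\T^{11}$ changes $\beta\oplus\kappa$ by a unipotent factor, and does not affect $\varpi$. Borel subsets of a slice have Borel images in $\Mf\times\R^d$, by the Lusin--Souslin theorem applied to the continuous injection $\G^m\times S\to\Y^m$.}
\end{definition}
The weight does not depend on $\kappa$. Indeed, replacing $\kappa$ by $\kappa'$ multiplies $\beta\oplus\kappa$ by a triangular operator with diagonal entries $1$ and $\kappa'\alpha(\kappa\alpha)^{-1}$, and Eq.~\ref{eq:mult} applies.

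\subsection{Independence of the gauge}
\begin{theorem}\label{th:gauge}
Let $(S,\Psi)$ and $(S',\Psi')$ be charts with the same $d$, and with possibly different backgrounds. The measures $\varpi\,\Psi^*\nu$ and $\varpi'\,\Psi'^*\nu$ agree on the intersection of the images of $S$ and $S'$ in $\Mf\times\R^d$.
\end{theorem}
\begin{proof}
Consider the set of pairs $(y,u)\in S\times\G^m$ with $u^*y\in S'$, and let $(y_1,u_1)$ be one of them. By Eq.~\ref{eq:loss} and the implicit function theorem, the equation $\Theta'(u^*y)=\Theta'(u_1^*y_1)$ has a unique solution $u=u(y)$ near $(y_1,u_1)$ in $S\times\G^{11}$. Both $u(y)$ and $j(y)=u(y)^*y\in\Y^{11}$ are $C^1$ in $y$. By separability, countably many such graphs cover the set of pairs. We may therefore work on one of them.

\emph{The transition map.} The automorphism $u(y)$ and the two backgrounds give an orthogonal map $U(y)$ between the two $L^2$ spaces. We identify these spaces by the fixed map $U(y_1)$, which preserves white noise and the Sobolev spaces in use. Then $U(y)=O_{v(y),\chi(y)}$, where $\exp v(y)$ is the diffeomorphism underlying $u(y)u_1^{-1}$. The section $\chi(y)$ is a pointwise function of $u(y)u_1^{-1}$, of the derivative of $\exp v$, and of $g\circ\exp v$. So $(v,\chi)$ is a $C^1$ map into $H^{12}$. Put
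\[
\psi(y)=U(y)^{-1}\phi'(jy)-\phi(y),\qquad t(y)=p'(jy)-p(y).
\]
Allowing two derivatives for the composition, $\psi$ is $C^1$ into $H^{10}$. Thus $h\circ\Psi=(v,\chi,\psi,t)$ defines a $C^1$ map $h$ into $\h'$, and hence a map $T$ as in Prop.~\ref{prop:change}. By construction,
\begin{equation}\label{eq:transition}
T\Psi(y)=\big(U(y)s(y)+\phi'(jy),\ p'(jy)\big).
\end{equation}
When $jy\in S'$, equivariance shows that this is $\Psi'(jy)$.

\emph{The Jacobian.} Let $y$ be a point with $jy\in S'$ and $\Psi(y)\in\N_1$. Differentiating the identity $T_{h(\xi)}^{-1}T\xi=\xi$ in the sense of distributions gives
\[
U^{-1}DT=1+Y\,Dh
\]
at $\Psi(y)$. For all nearby points of $S$, equivariance gives
\[
s_5(jy)=Q_{jy}\,U(y)s(y).
\]
The map $y\mapsto U(y)s(y)$ is $C^1$ into $H^{-7}$, so by Eq.~\ref{eq:smooth} we may differentiate this identity too. Using Eqs.~\ref{eq:beta} and~\ref{eq:transition}, we find
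\[
\beta'\,Dj=Q_{jy}\,D(T\Psi)=UQ_y(1+Y\,Dh)D\Psi.
\]
Now $Dj\,x-u^*x$ lies in the image of $\alpha$, on which $\beta'$ vanishes. Writing $Z=D(h\circ\Psi)$, we obtain
\begin{equation}\label{eq:betas}
U^{-1}\beta'u^*=\beta+QYZ\qquad\text{on }T_yS.
\end{equation}
The derivative of $u(y)$ in the direction $x$ is given by $-(\Theta'\alpha)^{-1}\Theta'u^*x$, which is bounded from $\T^{11}$ to $\Lie^{11}$. It follows that $Z$ extends to a bounded map from $\ker\Theta\subset\T^{11}$ to $\h$. We extend it by zero on the image of $\alpha$. The space $T_yS=\beta^{-1}Q\N$ is dense in $\ker\Theta$, so Eq.~\ref{eq:betas} holds on all of $\T^{11}$.

The operator $QY$ is trace class as a map to $L^2\oplus\R^e$. By Eq.~\ref{eq:betaPsi},
\[
\det(1+QYZ\beta^{-1})=\det\nolimits_\h(1+Z\beta^{-1}QY)=\det\nolimits_\h(1+Dh\,Y)=J.
\]
In particular $J\ne0$, since $\beta$ and $\beta'$ are isomorphisms modulo the image of $\alpha$. By Eq.~\ref{eq:mult},
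\[
|\Det(\beta'\oplus\kappa)|=|J|\,|\Det(\beta\oplus\kappa)|.
\]

\emph{The weights.} Since $U^{-1}\phi'=\phi+\psi$, the exponents in the two weights differ by $\langle s+\phi,\psi\rangle+\frac12\|\psi\|^2$. The remaining factors are invariant. Hence
\[
\varpi'(jy)\;c\,|J|=\varpi(y).
\]
The map $T$ preserves $\N_1$ and its complement, and the complement is null. Prop.~\ref{prop:change} therefore shows that $\varpi'\,\Psi'^*\nu\le\varpi\,\Psi^*\nu$ on the overlap. Exchanging the two charts gives equality.
\end{proof}

\section{A finiteness theorem}\label{sec:finite}
We have yet to show that charts exist. We construct them together with the estimates needed for finiteness.

\subsection{Slices}
The following is a version of Ebin's slice theorem \cite{Eb}. Here $d=0$.

\begin{lemma}\label{lem:slice}
Let $y_*\in\Y^{l_0+2}$. There is an operator $\Theta$ with the following properties for all small $\eps>0$.
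\begin{enumerate}
\item Some level set of $\Theta$ in $\Y^m$ meets the ball $\|y-y_*\|_{\T^{l_0}}<\eps$ in a slice $S$.
\item Every point of $\Y^m$ close enough to $y_*$ in $\Y^{l_0+2}$ is isomorphic to a point of $S$.
\item The restriction of $Ds_5$ to $\ker\Theta\subset\T^{11}$ is Fredholm at $y_*$ and on $S$. On $S$, the restriction of $Ds$ to $\ker\Theta\cap\T^m$ is Fredholm of the same index.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a background close to $y_*$, and let
\[
\Theta_1(h,a)=(1+\Delta_0)^{-1}\big(\dv_{g_0}h,\ \ud_{A_0}^*a\big).
\]
The operator $\Theta_1\alpha_{y_*}$ is Fredholm of index zero on $\Lie^l$ for $11\le l\le l_0$, and $\alpha_{y_*}$ is injective. We can therefore add to $\Theta_1$ a finite rank operator on $\T^{11}$, with smooth values, so that the sum $\Theta$ has $\Theta\alpha_{y_*}$ invertible on each of these spaces. Invertibility on $\Lie^{11}$ persists near $y_*$ in $\Y^{l_0}$.

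Suppose that $y_n$ and $u_n^*y_n$ both tend to $y_*$ in $\Y^{l_0}$, and that $\Theta(u_n^*y_n)=\Theta y_n$. The transformation laws of the Christoffel symbols and of the connection forms bound $u_n$ and $u_n^{-1}$ in $\G^{l_0}$. Every subsequence thus has a limit point in $\G^{11}$. Such a point fixes $y_*$, and so is the identity. The inverse function theorem then forces $u_n=1$ for large $n$. This proves (1), for every level set.

Choose the level to be a smooth section very close to $\Theta y_*$. For $y$ as in (2), Eq.~\ref{eq:loss} and the implicit function theorem give $u\in\G^{l_0}$ near the identity such that $u^*y$ lies on this level set and in the ball. It remains to see that $u\in\G^m$. The sections $\dv_{g_0}u^*g$ and $\ud_{A_0}^*(u^*A-A_0)$ are smooth. The first condition is a second order elliptic equation for the underlying diffeomorphism. If that diffeomorphism is in $H^{j+1}$ with $j<m+5$, the coefficients and lower order terms are in $H^j$, so it is in $H^{j+2}$. Thus it is in $H^{m+6}$. The same argument, applied to the second condition, shows that $u$ is $H^{m+1}$ along the fibres.

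For (3), consider the terms of $Ds_5$ and $Ds$ in which a Laplacian is differentiated, or $F^+$ is differentiated in $g$. They remain bounded when the Sobolev index of the argument is lowered by one, and so are compact. What is left, taken together with $\Theta_1$, is a small perturbation of the elliptic system of Lemma~\ref{lem:elliptic}, followed by isomorphisms. Its index does not depend on the Sobolev level.
\end{proof}

\subsection{The main estimate}
Let $S$ be as in Lemma~\ref{lem:slice}. For $R\ge1$, let $S(R)$ be the subset on which $R-1\le\rho\le R$. Constants $C$ may depend on $y_*$ and $k$, but not on $R$.

\begin{proposition}\label{prop:cells}
If $\eps$ is small, $S(R)$ is a union of at most $\exp(CR\log2R)$ Borel sets $\mathcal C$ with the following property. There are a ball $B\subset\R^d$, and a map $\Psi$ which is a chart near each point of $\mathcal C\times B$, such that
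\[
\int_{\mathcal C\times B}\varpi\,\Psi^*\nu\le\vol(B)\,\exp\big(CR\log2R-R^2/C\big).
\]
\end{proposition}
\begin{proof}
Norms of tangent vectors are taken in $\T^{11}$. For small $\eps$, the maps $s_5$ and $Q$ of Eq.~\ref{eq:smooth} and their first two derivatives are bounded near $S$. The norms defined by $\Delta_y$, $L_y$ and $L'_y$ are uniformly equivalent to fixed Sobolev norms. The $\zeta$-determinants are bounded above and below.

Put $\delta=c_0R^{-3}$, where the small constant $c_0$ will be chosen last. The singular values of $\T^{l_0}\to\T^{11}$ are $O(i^{-3})$. So $S$ lies within $\delta/4$ of a bounded subset of an affine subspace of dimension at most $CR$. We can therefore divide $S(R)$ into $\exp(CR\log2R)$ Borel sets of diameter at most $\delta$. Let $\mathcal C$ be one of them, and fix $y_0\in\mathcal C$.

\emph{The low modes.} By the min-max principle, $\Delta_{y_0}$ has at most $Cn^2$ eigenvalues below $n$. Given a large constant $C_1$, we may thus choose $n$ between $C_1R^{1/6}$ and $2C_1R^{1/6}$, at distance at least $1/(Cn)$ from the spectrum. Let $\Pi_y$ be the spectral projection of $\Delta_y$ for $[0,n]$. On the circle $|\zeta|=n$, the resolvent of $\Delta_{y_0}$ has norm at most $Cn$ on $L^2$, and at most $Cn^2$ from $L^2$ to $H^2$. The same holds for $\Delta_y$ when $\|y-y_0\|\le2\delta$. The formula
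\[
\Pi_y=(1+\Delta_y)^{-6}\,\frac1{2\pi i}\oint(1+\zeta)^6(\zeta-\Delta_y)^{-1}\,\ud\zeta
\]
shows that $\Pi_y$ is smooth on this ball, and that
\begin{equation}\label{eq:Pi}
\|\Pi_y\|_{L^2\to H^{12}}+\|D\Pi_y\|_{L^2\to H^{12}}\le Cn^{10}\le CR^2.
\end{equation}
Write $\Pi_0=\Pi_{y_0}$. We take $\R^d$ to be its image, so that $d\le CR^{1/3}$, and we let $B$ be the ball of radius $\delta$.

Let $M$ be the restriction of $Ds_5(y_0)$ to $\ker\Theta$. At $y_*$ this operator is Fredholm, so its image is complemented by a finite dimensional space of smooth sections. For small $\eps$ we therefore have $MM_1+M_2=1$, where $M_1$ and $M_2$ are uniformly bounded and $M_2$ takes values in that space. Now $\|(1-\Pi_0)M_2\|\le C/n$. Hence $(1-\Pi_0)M$ maps onto $(1-\Pi_0)L^2$, with a uniformly bounded right inverse. We take $\R^e$ to be its kernel, and $p$ to be the orthogonal projection onto it. Then $e=d+\operatorname{index}M$, and
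\begin{equation}\label{eq:coercive}
\|x\|\le C\|(1-\Pi_0)Mx\|+\|px\|\qquad(x\in\ker\Theta),
\end{equation}
with $C$ independent of $C_1$. Define
\[
\Psi(y,w)=\big(s(y)+\Pi_yw,\ \ p(y-y_0)\big).
\]

\emph{Injectivity.} Suppose that $\Psi(y,w)=\Psi(y',w')$ for two points of $\mathcal C\times B$. Applying $Q_y$ gives
\[
s_5(y)-s_5(y')=(Q_y-Q_{y'})s(y')+Q_y(\Pi_{y'}-\Pi_y)w'+Q_y\Pi_y(w'-w).
\]
Now apply $1-\Pi_y$, and write $x=y-y'$. The last term disappears. The first term on the right has $H^{12}$ norm at most $CR\|x\|$, so its projection has $L^2$ norm at most $Cn^{-6}R\|x\|\le CC_1^{-6}\|x\|$. By Eq.~\ref{eq:Pi} the second is $O(R^2\delta)\|x\|$. The left hand side becomes $(1-\Pi_0)Mx+O(R^2\delta)\|x\|$. Also $px=0$. If we take $C_1$ large, and then $c_0$ small, Eq.~\ref{eq:coercive} gives $x=0$. Finally $\Pi_y$ is injective on $\R^d$, so $w=w'$.

The same estimates apply to the operator of Eq.~\ref{eq:beta}. They give $\|x\|\le C\|\beta(x,\dot w)\|$, and then $\|Q_y\Pi_y\dot w\|\le CR\|\beta(x,\dot w)\|$. Since $\beta$ has index zero, it is invertible, and
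\begin{equation}\label{eq:inverse}
\|\beta^{-1}\|\le CR(1+n)^k.
\end{equation}
By Eq.~\ref{eq:betaPsi}, $D\Psi$ is injective. It has index zero by Lemma~\ref{lem:slice}(3). So $\Psi$ is a chart near each point of $\mathcal C\times B$.

\emph{The weight.} We have $|\langle s,\phi\rangle|+\|\phi\|^2\le CR^3\delta\le C$. Choose the finite rank part of $\kappa$ once, at $y_*$. Then $(\kappa\alpha)^{-1}$ and $|\Det\kappa\alpha|$ are bounded on $S$. Write $N=\beta\oplus\kappa=L+K$. The proof of Lemma~\ref{lem:traceclass} shows that the trace norm of $K$ is at most $C(R+d+e)\le CR$. Discarding the positive term $K^*K$ gives
\[
N^*N-1\ge(L^*L-1)+L^*K+K^*L.
\]
So the negative part of $N^*N-1$ has trace at most $CR$. By Eq.~\ref{eq:inverse}, the eigenvalues of $N^*N$ are at least $e^{-b}$, with $b=C\log2R$. For $e^{-b}\le\sigma\le1$ we have $-\log\sigma\le(1+b)(1-\sigma)$. Summing over the eigenvalues gives $-\log\det N^*N\le CR\log2R$, and hence
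\[
\varpi\le\exp(CR\log2R).
\]

\emph{The Gaussian tail.} The first component of $\Psi$ has $H^{-6}$ norm at least $R/C-C$ on $\mathcal C\times B$. The second lies in the unit ball of $\R^e$, whose volume is less than six. By Fernique's theorem, $\nu(\Psi(\mathcal C\times B))\le Ce^{-R^2/C}$. Since $\Psi$ is injective on $\mathcal C\times B$, and $\vol B\ge(\delta/\sqrt d)^d\ge e^{-CR}$, the proposition follows.
\end{proof}

\subsection{Existence and finiteness}
Let $\Mf(\lambda)\subset\Mf$ be defined by Eq.~\ref{eq:bounded}, with $\omega$ omitted.

\begin{theorem}\label{th:finite}
There is a unique functional measure $\muf$. It is positive on non-empty open sets, and for every $\lambda$ there is $c>0$ such that
\[
\int_{\Mf(\lambda)}e^{c\rho^2}\,\ud\muf<\infty.
\]
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:slice} and separability, the images of countably many slices cover $\Mf$. By Prop.~\ref{prop:cells}, each slice is covered by countably many open sets $S_i$ for which $S_i\times B_i$ carries a chart, $B_i$ being a ball in some $\R^{d_i}$.

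A translate of a chart in the variable $w$ is again a chart. By Th.~\ref{th:gauge}, the measure on $S_i\times B_i$ is therefore locally translation invariant, and so has the form $\mu_i\times\ud w$. Adjoining one coordinate to both $w$ and $p$ does not change the weight. So any two charts can be given the same $d$, and compared by Th.~\ref{th:gauge}. It follows that the $\mu_i$ patch to a measure $\muf$, which has the required form in every chart and is the only one that does. It is positive on open sets because $\nu$ is.

We now use the Cheeger--Gromov compactness theorem \cite{Ch,Ha}, together with radial gauges for $A$. Every sequence in $\Mf(\lambda)$ has a subsequence which is represented on a single $(X,P)$ by fields converging in $C^{r-2}$, and hence in $\Y^{l_0+2}$. Approximating the isomorphisms by smooth ones, we may take the representatives in $\Y^m$. Consequently finitely many of the neighbourhoods in Lemma~\ref{lem:slice}(2), and so finitely many slices, cover $\Mf(\lambda)$. On each of these, Prop.~\ref{prop:cells} gives
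\[
\muf(S(R))\le\exp\big(CR\log2R-R^2/C\big).
\]
Multiply by $e^{cR^2}$ and sum over $R=1,2,\dots$.
\end{proof}

The action can be recovered from the construction in the usual way. Replace $\gamma$ by white noise of variance $\hbar$, and divide the exponent in $\varpi$ by $\hbar$. The proofs above go through unchanged, and give a measure $\muf_\hbar$.

\begin{proposition}
As $U$ shrinks through the neighbourhoods of a point $y$ in a slice of Lemma~\ref{lem:slice}, the upper and lower limits of $-\hbar\log\muf_\hbar(U)$ as $\hbar\to0$ both tend to $\frac12\|s(y)\|_{L^2}^2\in[0,\infty]$.
\end{proposition}
\begin{proof}
Work in a chart. The determinants are continuous, positive and independent of $\hbar$. The large deviation principle for Gaussian measures has the lower semicontinuous rate $\frac12\|\cdot\|_{L^2}^2$. The limit is therefore
\[
\tfrac12\|s+\phi\|^2-\langle s,\phi\rangle-\tfrac12\|\phi\|^2=\tfrac12\|s\|^2.\qedhere
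\]
\end{proof}

\section{Determinant line bundles}\label{sec:det}
\subsection{The measure on superconnections}
Let $\M$ be the set of isomorphism classes of fields with $g\in H^{m+5}$ and $A,\omega\in H^m$. For fixed $(g,A)$ the action is quadratic in $\omega$. The corresponding Gaussian measure is the law of $(1+\Delta)^{-k}\eta$, where $\eta$ is white noise in $\mathcal W$, and its mass is a determinant. We must also divide by the volume $\vol(\mathrm{Fr})$ of the manifold of frames, which is a constant multiple of $\vol X$. We thus define $\mu$ by
\begin{equation}\label{eq:full}
\int_\M f\,\ud\mu=\int_{\Mf}\frac{\ud\muf(y)}{\vol(\mathrm{Fr})\,\detz(1+\Delta_y^{\mathcal W})^{k}}
\int f\big(g,A,(1+\Delta_y^{\mathcal W})^{-k}\eta\big)\,\ud\gamma(\eta).
\end{equation}
The inner integral is invariant, since isomorphisms preserve white noise.

\begin{proof}[Proof of Th.~\ref{th:main}]
Independence of the gauge is Th.~\ref{th:gauge}, and existence is Th.~\ref{th:finite}. The Gaussian measures in Eq.~\ref{eq:full} have full support, so $\mu$ is positive on open sets. The denominator is bounded below on $\Mf(\lambda)$, by Lemma~\ref{lem:zeta} and compactness. Hence $\mu(\M(\lambda))\le C\muf(\Mf(\lambda))<\infty$.
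\end{proof}

\subsection{The quantum integrand}
\begin{proof}[Proof of Th.~\ref{th:fermions}]
Fix $(X,P)$. If the index of $\dslash$ is not zero, the determinant section vanishes and we take the function to be zero. So suppose that the index is zero.

Over the smooth fields we have the determinant line bundle, with its section and Quillen metric, and the unitary connection of \cite{BF1}.\footnote{The connection of \cite{K} is a modification of this one, and agrees with it where $\omega=0$. The line bundle, metric and section are the same.} On the set where $a>0$ is not an eigenvalue of $\dslash\dslash^*$, the line is that of the eigenspaces below $a$. Its $L^2$ metric is corrected by the $\zeta$-determinant of the part of the spectrum above $a$. Its projected connection is corrected by the finite part at $t=0$ of
\[
\Tr\big[(\nabla\dslash)\,\dslash^{-1}H^{-t}\big]_{(a,\infty)}=\Tr\big[BH^{-1-t}\big]_{(a,\infty)},
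\]
where
\[
H=(\dslash\dslash^*)^3,\qquad B=(\nabla\dslash)\,\dslash^*(\dslash\dslash^*)^2.
\]
Here $\nabla\dslash$ is the variation of $\dslash$, a differential operator of order at most one. These two corrections differ from the quantities in Lemma~\ref{lem:zeta} by Fredholm determinants and ordinary traces, which are continuous in the coefficients. The line bundle, section, metric and connection forms therefore extend continuously to $g\in H^{l_0+5}$ and $A,\omega\in H^{l_0}$. So does parallel transport along straight segments.

Choose a unit vector over one smooth field with $\omega=0$. Transport it along the segment to $(g,A,0)$, and then along the segment to $(g,A,\omega)$. This defines a continuous unit section $\sigma$, and we define $\det\dslash(\Sc)$ to be the ratio of the determinant section to $\sigma$.

A path of smooth fields with $\omega=0$ and isomorphic end points gives a family over the circle. By the holonomy theorem (\cite{BF2}, see also \cite[Sec.~6]{K}), its holonomy is the adiabatic limit of the inverse exponentiated $\eta$-invariant of the total space, with the bounding spin structure on the circle. Since $V$ is anomaly free, this is $1$. Thus $\sigma$ is parallel and invariant where $\omega=0$, and there it is unique up to a constant phase. Transport along the second segment commutes with isomorphisms, so $\sigma$ is invariant on all smooth fields. By continuity it is invariant on all fields. Hence $\det\dslash(\Sc)$ descends to $\M$.

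By the compactness theorem used in the proof of Th.~\ref{th:finite}, this function is bounded on $\M(\lambda)$. That set has finite measure by Th.~\ref{th:main}.
\end{proof}

\subsection{Summary}
To the action of Eq.~\ref{eq:action} we have associated a measure $\mu$ on the isomorphism classes of Riemannian spin four-manifolds with superconnection. It is given in every gauge by the Faddeev--Popov formula (Def.~\ref{def:measure} and Eq.~\ref{eq:full}), and involves no background metric. If $V$ is anomaly free, then the integral
\[
\int_{\M(\lambda)}f\;e^{-\int_X\mathcal L}\,\det\dslash(\Sc)\;\ud\mu
\]
converges absolutely, for every $\lambda$, every bounded Borel function $f$, and every local Lagrangian $\mathcal L$ which is a continuous function of the tensors in Eq.~\ref{eq:bounded}.

\end{document}
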